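\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Iexp}{Iexp}
\DeclareMathOperator{\err}{err}

\begin{document}
\title[Poisson suspensions that are K but not Bernoulli]{Poisson suspensions and infinitely divisible processes that are K but not Bernoulli}
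\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the K property does not imply the Bernoulli property for Poisson suspensions. For each finite positive entropy there is a continuum of pairwise non-isomorphic Poisson suspensions which are K and not even loosely Bernoulli. Every non-Gaussian infinitely divisible law is the marginal of a stationary infinitely divisible process which is K but not Bernoulli, and for each $0<\alpha<2$ there is a symmetric $\alpha$-stable process of this kind. The examples are gases of independent random walks in random sceneries. The main step uses a F\"olner property of the local times to read the scenery of a particle from a noisy record of the gas.
\end{abstract}

\section{Introduction}

Ornstein's theory \cite{OrnBook} classifies the Bernoulli shifts by entropy. It also shows that in several classical families of stationary processes, such as finite Markov chains and Gaussian processes, every K-automorphism is Bernoulli. In general this implication is false. Ornstein \cite{Orn73} constructed a counterexample, Ornstein and Shields \cite{OS} constructed uncountably many, and Kalikow \cite{Kal82} found a natural one: simple random walk in an i.i.d.\ scenery. Kalikow's theorem was extended to a large class of recurrent walks by den Hollander and Steif \cite{dHS}, and Austin \cite{Austin} proved that for a class of one dimensional walks the entropy of the scenery is an isomorphism invariant.

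Next to the Gaussian systems, the other basic family of probabilistic origin consists of the Poisson suspensions. These describe ideal gases, and they represent the stationary infinitely divisible processes with no Gaussian part \cite{Maruyama,Roy}. The suspension of a dissipative transformation is Bernoulli. There is a general criterion for the K property \cite{GL,JMRR}, which also covers conservative transformations. For these the Bernoulli property was proved by Kalikow \cite{Kal81} for a gas of independent random walks, and by Grabinsky \cite{Grab} for a class of Markov chains. These results leave open whether, as in the Gaussian case, every Poisson suspension with the K property is Bernoulli. We know of no earlier counterexample, either among suspensions or among infinitely divisible processes.

Here is an informal description of our model. Particles return to an observation point at the times of independent renewal processes, whose gaps have a tail of order $n^{-\beta}$, $0<\beta<1$. Each particle carries its own random colouring of $\ZZ$ and a pointer. At each return it shows the colour under the pointer and then moves the pointer by a fair $\pm1$ step. The gaps have infinite mean, so the stationary gas has infinitely many particles, and each is seen at a set of times of density zero.

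About $n^{1-\beta}$ particles are seen during both $[-n,0)$ and $[0,n)$. Each returns about $n^{\beta}$ times, so its pointer has a range of size about $n^{\beta/2}$. The past and the future should therefore share about $n^{1-\beta/2}$ bits. This count alone proves nothing. A finite code approximates an isomorphism only up to a positive density of errors. These errors can carry an amount of information linear in $n$, and they break the links between successive returns of a particle.

We prove that the exponent $1-\beta/2$ nevertheless survives such errors. The key idea comes from Deligiannidis and Kosloff \cite{DK}, who computed Aaronson's relative complexity \cite{Aaronson} for planar and Cauchy walks. They compare the local times at $v$ and $v+a$ to show that the range is a F\"olner sequence (see also \cite{DGK}), and they use the size of the local times to convert Hamming errors in time into errors in the scenery. We need a quantitative form of the comparison. It lets us pass from a visit at one site to a visit at a prescribed distance, with almost no increase in the expected error. Repeating this at all dyadic scales, we read long words of the scenery from a noisy record at small entropy cost (Theorem~\ref{thm:read}). Induction on scales in this subject goes back to Kalikow \cite{Kal82}. The idea of making the information between past and future stable under Hamming errors is Austin's \cite{Austin}; our invariant is a cruder one than his.

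Section~\ref{sec:prelim} introduces the invariant and recalls the facts we need on suspensions. Section~\ref{sec:main} defines the gas and states the results. The reading of the scenery is carried out in Section~\ref{sec:read}. Sections~\ref{sec:proof} and~\ref{sec:ID} contain the proofs of the two main theorems, and routine estimates are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Information between the past and the future}
A \emph{system} is an invertible measure preserving transformation $\tau$ of a standard probability space $(\Omega,\PP)$. It is \emph{Bernoulli} if it is isomorphic to the shift on an i.i.d.\ sequence, possibly of infinite entropy. The K-automorphisms are the systems of completely positive entropy. This class is closed under factors, products, powers and roots.

An \emph{observable} is a measurable function $\phi$ on $\Omega$ with values in a finite set. Put $\phi_t=\phi\circ\tau^t$ and
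\[
I_n(\phi):=I\big((\phi_t)_{-n\le t<0}\,;\,(\phi_t)_{0\le t<n}\big),
\]
where $I$ is mutual information. A family of observables is \emph{dense} if for every observable $\psi$ and every $\delta>0$ it contains some $\phi$, with values in the same set, such that $\PP(\phi\ne\psi)<\delta$. The \emph{information exponent}
\[
\Iexp(\tau):=\inf\big\{a\ge0:\ \text{the observables with $I_n(\phi)=O(n^a)$ are dense}\big\}
\]
is clearly an isomorphism invariant. It vanishes for Bernoulli systems, because $I_n(\phi)$ is bounded when $\phi$ depends on finitely many terms of an i.i.d.\ sequence.

For discrete random variables of finite entropy,
\begin{equation}\label{eq:info}
I(F;F')\ge H(W)-2H(\Lambda)-H(W\mid \Lambda,F)-H(W\mid \Lambda,F').
\end{equation}
Indeed, $I(F;F')\ge I(F;F'\mid\Lambda)-H(\Lambda)$, and
$I(F;F'\mid\Lambda)\ge I(F;W\mid\Lambda)-H(W\mid\Lambda,F')$, while $H(W\mid\Lambda)\ge H(W)-H(\Lambda)$. We also use the bound $H(M)\le 1+\log(1+\EE M)$ for $M$ with values in $\{0,1,2,\dots\}$. The normalised Hamming distance between words is written $\bar d$.

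\subsection{Poisson suspensions}
Let $T$ be an invertible measure preserving transformation of a standard non-atomic $\sigma$-finite space $(X,\mathcal B,\mu)$. Let $\omega\subset X$ be a Poisson point process of intensity $\mu$. The \emph{Poisson suspension} of $T$ is the system $T_*\omega=\{Tx:x\in\omega\}$. We use the mapping and marking theorems and the Mecke formula \cite{LP},
\[
\EE\sum_{x\in\omega}F(\omega,x)=\int \EE F(\omega\cup\{x\},x)\,d\mu(x).
\]
The following two facts are known. The first is the criterion mentioned in the introduction, and we recall its proof in the Appendix. The second is the equality of Poisson and Krengel entropies for quasi-finite transformations \cite{JMRR}.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(a)] Let $\cA\subset\mathcal B$ be a $\sigma$-finite sub-$\sigma$-algebra with $T^{-1}\cA\subset\cA$ and $\bigvee_nT^n\cA=\mathcal B$. If $\|E_\mu[g\mid T^{-n}\cA]\|_2\to0$ for all $g\in L^2(\mu)$, then $T_*$ is a K-automorphism.
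\item[(b)] Let $T$ be conservative and ergodic, and let $0<\mu(Z)<\infty$. If the first return time to $Z$ has finite entropy, then $h(T_*)=\mu(Z)h(T_Z)$, where the induced map $T_Z$ is taken with the normalised measure.
\end{itemize}
\end{theorem}

\section{Gases of random walks in random sceneries and statement of the main theorems}\label{sec:main}

Fix an \emph{index} $\beta\in(0,1)$, an \emph{intensity} $\lambda>0$, and a random variable $r\in\NN=\{1,2,\dots\}$ such that, for some constant $c_0$,
\begin{equation}\label{eq:tail}
c_0^{-1}n^{-\beta}\le \sP(r\ge n)\le c_0n^{-\beta},\qquad n\ge1.
\end{equation}
Then $r$ has infinite mean. It has finite entropy, since $\sE\log r<\infty$. The \emph{scenery} is an ergodic system $(Y,\nu,\cS)$.

Let $Z=\NN^\ZZ\times\{\pm1\}^\ZZ\times Y$ carry the product probability $\sP$ under which the $r_j$ are copies of $r$, the $\xi_j$ are fair signs and $y$ has law $\nu$. With $\sigma$ the left shift, put
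\[
\theta\big((r_j),(\xi_j),y\big)=\big(\sigma(r_j),\sigma(\xi_j),\cS^{\xi_0}y\big).
\]
This is a random walk in random scenery, ergodic by Kakutani's random ergodic theorem. Define $t_j$ and $S_j$ for $j\in\ZZ$ by
\[
t_0=S_0=0,\qquad t_{j+1}-t_j=r_j,\qquad S_{j+1}-S_j=\xi_j.
\]
The \emph{one particle system} is the tower $X=\{(z,i):z\in Z,\ 0\le i<r_0(z)\}$. Its measure $\mu$ is $\lambda\sP$ times counting measure, and
\[
T(z,i)=\begin{cases}(z,i+1),& i+1<r_0(z),\\ (\theta z,0),& i+1=r_0(z).\end{cases}
\]
It is conservative and ergodic, and $\mu(X)=\infty$. We identify $Z$ with $Z\times\{0\}$. We call $T_*$ the \emph{gas} and the points of $\omega$ its \emph{particles}. A particle $x$ makes a \emph{visit} at time $t$ if $T^tx\in Z$.

\begin{theorem}\label{thm:main}
Let $T_*$ be a gas of index $\beta$ and intensity $\lambda$.
\begin{itemize}
\item[(a)] $T_*$ is a K-automorphism of entropy $\lambda(H(r)+\log2)$.
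\item[(b)] If $h(\cS)>0$, then every system which has $T_*$ as a factor has information exponent at least $1-\beta/2$. Moreover, for every Bernoulli system $B$,
\[
\Iexp(T_*)=\Iexp(T_*\times B)=1-\beta/2 .
\]
\item[(c)] If $h(\cS)>0$, then no transformation induced by $T_*$ is Bernoulli.
\end{itemize}
In particular, if $h(\cS)>0$ then $T_*$ is K and not Bernoulli.
\end{theorem}

\begin{remark}
Let particles perform independent simple random walks on $\ZZ$, with a Poisson number at each site, and let each apply $\cS$ or $\cS^{-1}$ at random to its own scenery whenever it is at the origin. This system has a gas of index $1/2$ as a factor. So by (b) it is not Bernoulli when $h(\cS)>0$, in contrast with the system without sceneries studied in \cite{Kal81}.
\end{remark}

A loosely Bernoulli system of positive entropy induces a Bernoulli system \cite{ORW}. Taking $\sP(r\ge n)=n^{-\beta}$ and adjusting $\lambda$, we obtain the following.

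\begin{corollary}
For every $h\in(0,\infty)$ there are conservative ergodic transformations $T^{(\beta)}$, $0<\beta<1$, whose Poisson suspensions are K-automorphisms of entropy $h$, are not loosely Bernoulli, and are pairwise non-isomorphic. If $\beta<\beta'$, then $T^{(\beta)}_*$ is not a factor of the product of $T_*^{(\beta')}$ with any Bernoulli system.
\end{corollary}

A real stationary process is \emph{infinitely divisible} if its finite dimensional distributions are. We call it K or Bernoulli if the shift on its path space is.

\begin{theorem}\label{thm:ID}
\begin{itemize}
\item[(a)] For every $\alpha\in(0,2)$ there is a stationary symmetric $\alpha$-stable process which is K and not Bernoulli.
\item[(b)] A non-degenerate infinitely divisible law on $\RR$ is the marginal of a stationary infinitely divisible process which is K and not Bernoulli if and only if it is not Gaussian.
\end{itemize}
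\end{theorem}

\section{Reading the scenery along the range}\label{sec:read}

In this section the scenery is i.i.d. That is, $Y=\cC^\ZZ$ with $\cC$ finite, $(\cS y)_v=y_{v+1}$, and $\nu$ is a product measure giving each colour probability at most $e^{-\kappa}$, where $\kappa>0$. Fix $\eps\in(0,1/10)$ so small that the numbers
\[
\eta:=\eps^2,\qquad \gamma:=-2\eps\log(2\eps)-(1-2\eps)\log(1-2\eps)+2\eps\log\#\cC
\]
satisfy
\begin{equation}\label{eq:eta}
4\eta+2\gamma<\kappa/2 .
\end{equation}
A closed $\bar d$-ball of radius $2\eps$ in $\cC^\ell$ has at most $e^{\gamma\ell}$ elements. The letter $C$ stands for constants depending only on the law of $r$.

Let $(\Omega,\PP,\tau)$ be any system with the gas as a factor, and let $\omega=\omega(w)$ be the configuration of particles at $w\in\Omega$. The law of a typical visit is the Palm probability on $\Omega\times Z$,
\[
\EE^0F:=\frac1\lambda\,\EE\sum_{z\in\omega\cap Z}F(w,z).
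\]
Under $\PP^0$ the point $z$ has law $\sP$, and the law of $w$ is absolutely continuous with respect to $\PP$. Put $\Theta(w,z)=(\tau^{r_0(z)}w,\theta z)$. This map follows the tagged particle to its next visit.

Let $L,Q\in\NN$. A \emph{record} is a sequence of random variables
\[
U_s=(U_s^1,\dots,U_s^Q)\in(\cC^L)^Q,\qquad s\in\ZZ,
\]
on $\Omega$ such that $U_s\circ\tau^t=U_{s+c(t)}$ for all $s,t$, with random integers $c(t)$ satisfying $|c(t)|\le|t|$. An observable $U$ with values in $(\cC^L)^Q$ gives the record $U_s=U\circ\tau^s$, with $c(t)=t$. Other clocks $c$ are needed only for Theorem~\ref{thm:main}(c). We regard $U_0$ as a list of guesses for the scenery of the particles visiting at time $0$, and set
\[
\err(U):=\PP^0\big(y_{[0,L)}\notin\{U_0^1,\dots,U_0^Q\}\big).
\]

A \emph{frame} $f$ is a finite sequence of pairs $(s,i)\in\ZZ\times\{1,\dots,Q\}$. We write $U[f]$ for the concatenation of the corresponding words $U_s^i$, and $f+s$ for the frame obtained by adding $s$ to all times in $f$. Put
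\[
J_k=k^84^k,\qquad N_k=\lceil (k^2J_k)^{1/\beta}\rceil,\qquad D_k=kN_k .
\]
Given $k_0$, let $L=2^{k_0}$. Let $\cF_{k_0}$ consist of the $Q$ one term frames $(0,i)$, and define by concatenation
\[
\cF_{k+1}=\{(f,f'+s):\ f,f'\in\cF_k,\ |s|\le N_k\}.
\]
These families are deterministic. If $f\in\cF_k$, then all times in $f$ lie in $[-D_k,D_k]$, and $U[f]$ has length $2^k$. The best reading at scale $k$ has error
\[
e_k:=\min_{f\in\cF_k}\bar d\big(U[f],y_{[0,2^k)}\big).
\]

\begin{theorem}\label{thm:read}
For every $Q$ there is $k_0$, depending only on $Q$, $\eta$ and the law of $r$, such that for all $k\ge k_0$:
\begin{itemize}
\item[(i)] $\#\cF_k\le e^{\eta2^k}$;
\item[(ii)] every record with $\err(U)\le\eta$ satisfies $\EE^0e_k\le2\eta$.
\end{itemize}
\end{theorem}

From now on $L=L(Q)$ is the word length $2^{k_0}$ given by this theorem. It does not depend on $\lambda$ or on $\Omega$.

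The second result of the section says that the same word can be read again much later. Put
\[
q_k=\lceil kD_k^{\beta/2}\rceil,\qquad n_k=\lceil (kq_k)^{2/\beta}\rceil .
\]
Both $D_k$ and $n_k$ are of the form $2^{2k/\beta+O(\log k)}$. Let $j(q)$ be the time of the $q$-th return of $(S_j)_{j\ge0}$ to $0$, and let $t^*_k=t_{j(q_k)}$. We call $(w,z)$ \emph{useful at scale $k$} if $4D_k<t_k^*\le n_k$ and there are $f,f'\in\cF_k$ with
\[
\bar d\big(U[f],y_{[0,2^k)}\big)\le\eps,\qquad \bar d\big(U[f'+c(t_k^*)],y_{[0,2^k)}\big)\le\eps .
\]

\begin{theorem}\label{thm:twice}
If $\err(U)\le\eta$, then $\PP^0(\text{useful at scale }k)\ge1/2$ for all large $k$. Moreover, $t_k^*/D_k\to\infty$ in probability.
\end{theorem}

\subsection{Auxiliary results}
The next two lemmas are proved in the Appendix. Write $l(J,v)=\#\{0\le j<J:S_j=v\}$ for the local time and $R(J)=\{S_j:0\le j<J\}$ for the range.

\begin{lemma}\label{lem:tails}
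Under \eqref{eq:tail}, for all integers $J\ge0$ and real $N\ge1$,
\[
\sP(t_J>N)\le CJN^{-\beta},\qquad \sP(t_J<N)\le \exp(-JN^{-\beta}/C).
\]
Also $\sum_{j\ge0}\sP(t_j<N)\le CN^\beta$ and $\sum_{1\le i\le N}\sP(r\ge i)\le CN^{1-\beta}$.
\end{lemma}

\begin{lemma}[F\"olner property of the local times]\label{lem:folner}
For $J\ge1$ and $a\in\ZZ$, we have $\sE\,\#R(J)\le C\sqrt J$ and
\[
\frac1J\,\sE\sum_{v\in\ZZ}|l(J,v)-l(J,v+a)|\le C\Big(\frac{a^2}{J}\Big)^{1/4}.
\]
\end{lemma}

\begin{lemma}\label{lem:palm}
The maps $\Theta$ and $\Theta^{j(q)}$, $q\ge1$, preserve $\PP^0$.
\end{lemma}

\begin{proof}
Split according to the value of $r_0$ and use the invariance of $\PP$:
\[
\lambda\,\EE^0(F\circ\Theta)=\sum_{s\ge1}\EE\sum_{\substack{z\in\omega\cap Z\\ r_0(z)=s}}F(\tau^sw,T^sz)
=\sum_{s\ge1}\EE\sum_{\substack{z\in\omega\cap Z\\ r_{-1}(z)=s}}F(w,z)=\lambda\,\EE^0F .
\]
Next, $\Theta^j$ maps the set $\{j(1)=j\}$ onto the set where the last zero of the walk before time $0$ is at $-j$. By recurrence, both families of sets partition $\Omega\times Z$ up to a null set. So $\Theta^{j(1)}$ preserves $\PP^0$, and $\Theta^{j(q)}$ is its $q$-th iterate.
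\end{proof}

The F\"olner property enters through the following lemma. Throughout, the minimum over an empty set is $1$.

\begin{lemma}\label{lem:transport}
Let $e:\Omega\times Z\to[0,1]$ be measurable, let $J\ge1$ and $a\in\ZZ$, and put
\[
\tilde e=\min\{e\circ\Theta^j:\ |j|<J,\ S_j=a\}.
\]
Then $\EE^0\tilde e\le\EE^0e+C(a^2/J)^{1/4}$.
\end{lemma}

\begin{proof}
Let $u(v)=\min\{e\circ\Theta^j:0\le j<J,\ S_j=v\}$. For $0\le i<J$ we have $\tilde e\circ\Theta^i\le u(S_i+a)$. Since $0\le u\le1$,
\begin{align*}
\sum_{i=0}^{J-1}\tilde e\circ\Theta^i&\le\sum_vl(J,v)\,u(v+a)\\
&\le\sum_vl(J,v+a)\,u(v+a)+\sum_v|l(J,v)-l(J,v+a)|\\
&\le\sum_{j=0}^{J-1}e\circ\Theta^j+\sum_v|l(J,v)-l(J,v+a)| .
\end{align*}
Take expectations, divide by $J$, and apply Lemmas~\ref{lem:folner} and~\ref{lem:palm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:read}}
We have $\#\cF_{k+1}\le(\#\cF_k)^2(2N_k+1)$, so
\[
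2^{-k}\log\#\cF_k\le2^{-k_0}\log Q+\sum_{i\ge k_0}2^{-i-1}\log(2N_i+1).
\]
As $\log N_i=O(i)$, this is at most $\eta$ when $k_0$ is large, which proves (i).

For (ii), note first that $\EE^0e_{k_0}\le\err(U)\le\eta$. Suppose that $S_j=2^k$ and $|t_j|\le N_k$. The map $\Theta^j$ replaces $y$ by $\cS^{2^k}y$ and $U_s$ by $U_{s+c(t_j)}$. Therefore
\[
e_k\circ\Theta^j=\min_{f'\in\cF_k}\bar d\big(U[f'+c(t_j)],y_{[2^k,2^{k+1})}\big).
\]
Since $|c(t_j)|\le N_k$, the frames $(f,f'+c(t_j))$ belong to $\cF_{k+1}$, and so $e_{k+1}\le\frac12(e_k+e_k\circ\Theta^j)$. In all cases $e_{k+1}\le\frac12(e_k+1)$.

Let $\tilde e_k$ be the function of Lemma~\ref{lem:transport} for $e=e_k$, $J=J_k$ and $a=2^k$. We have shown that
\[
e_{k+1}\le\tfrac12(e_k+\tilde e_k)+\mathbf 1\{t_{J_k}>N_k\ \text{or}\ t_{-J_k}<-N_k\}.
\]
Now $(4^k/J_k)^{1/4}=k^{-2}$ and $J_kN_k^{-\beta}\le k^{-2}$. Lemmas~\ref{lem:tails} and~\ref{lem:transport} thus give
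\[
\EE^0e_{k+1}\le\EE^0e_k+Ck^{-2}.
\]
It remains to take $k_0$ so large that $C\sum_{k\ge k_0}k^{-2}\le\eta$.\qed

\subsection{Proof of Theorem~\ref{thm:twice}}
Write $q=q_k$ and $D=D_k$. By Theorem~\ref{thm:read} and Markov's inequality, $\PP^0(e_k>\eps)\le2\eps$. By Lemma~\ref{lem:palm} the same bound holds for $e_k\circ\Theta^{j(q)}$. The map $\Theta^{j(q)}$ leaves $y$ unchanged and replaces $U_s$ by $U_{s+c(t_k^*)}$. So the frames $f,f'$ exist with probability at least $1-4\eps>3/5$.

The return time $j(1)$ of simple random walk satisfies \eqref{eq:tail} with exponent $1/2$. Lemma~\ref{lem:tails} applied to $j(q)$ gives
\[
\sP\big(j(q)<kD^\beta\big)\le e^{-\sqrt k/C},\qquad \sP\big(j(q)>kq^2\big)\le Ck^{-1/2}.
\]
Applied to the $t_j$, it gives for each fixed $b\ge1$
\[
\sP\big(t_{\lceil kD^\beta\rceil}<bD\big)\le e^{-kb^{-\beta}/C},\qquad \sP\big(t_{kq^2}>n_k\big)\le C/k .
\]
Hence $bD\le t_k^*\le n_k$ with probability tending to one, and both assertions follow.\qed

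\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Part (b) is obtained from a lower bound and an upper bound for $I_n$. The lower bound is stated so that it can be used again in Section~\ref{sec:ID}.

\begin{proposition}\label{prop:lower}
In the setting of Section~\ref{sec:read}, every observable $U:\Omega\to(\cC^{L(Q)})^Q$ with $\err(U)\le\eta$ satisfies
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac{\log I_n(U)}{\log n}\ge1-\frac\beta2 .
\end{equation}
Consequently, if a factor of $\tau$ has such an observable with $\err(U)<\eta$, then the information exponent of that factor is at least $1-\beta/2$.
\end{proposition}

\begin{proposition}\label{prop:upper}
For any scenery and any Bernoulli system $B$, possibly trivial, the observables of $T_*\times B$ satisfying
\begin{equation}\label{eq:upper}
I_n(\phi)=O(n^{1-\beta/2})
\end{equation}
are dense.
\end{proposition}

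\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Sinai's theorem \cite{Sinai}, the scenery has a non-trivial finite valued i.i.d.\ factor. Applying the factor map to every particle, we see that any extension of $T_*$ is an extension of a gas with i.i.d.\ scenery. For that gas choose $Q$ with $\PP^0(\#(\omega\cap Z)>Q)<\eta$, and let $L=L(Q)$. Let $U$ list the words $y_{[0,L)}$ of the first $Q$ points of $\omega\cap Z$ in some Borel order, padded with a fixed word if there are fewer. Then $\err(U)<\eta$. Propositions~\ref{prop:lower} and~\ref{prop:upper} now give (b).
\end{proof}

\subsection{Proof of the lower bound \eqref{eq:lower}}
Let $k$ be large, and write $\ell=2^k$, $D=D_k$ and $n=n_k$. Call the visit of a particle $x$ at time $t$ useful if $(\tau^tw,T^tx)$ is useful at scale $k$. Let $\cV$ be the set of particles which visit during $[-2D,-D)$. Let $M$ be the number of those which make a useful visit in this interval.

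\smallskip
\noindent\emph{The number of particles.}
Classifying the particles of $\cV$ by their last visit in the interval, we get from Lemma~\ref{lem:tails}
\[
\EE\,\#\cV=\lambda\sum_{i=1}^D\sP(r\ge i)\le C\lambda D^{1-\beta}.
\]
If $v(x)$ is the number of visits of $x$ in the interval, the same lemma gives
\[
\EE\sum_{x\in\cV}v(x)^2\le2\lambda D\sum_{j\ge0}\sP(t_j<D)\le C\lambda D^{1+\beta}.
\]
By Theorem~\ref{thm:twice} the expected number of useful visits in the interval is at least $\lambda D/2$. The Cauchy--Schwarz inequality yields $(\lambda D/2)^2\le\EE M\cdot C\lambda D^{1+\beta}$. Thus
\begin{equation}\label{eq:M}
\EE M\ge\lambda D^{1-\beta}/C,\qquad \EE\,\#\cV\le C\,\EE M .
\end{equation}

\smallskip
\noindent\emph{A word seen from both sides.}
Let $\cG$ be the $\sigma$-algebra generated by the particles with their sceneries deleted, and order $\cV$ in a $\cG$-measurable way. For each of the $M$ particles, take its first useful visit time $t\in[-2D,-D)$. Let $t'=t+t_k^*(T^tx)$, and choose frames $f,f'$ as in the definition of usefulness. Then $U[f+t]$ and $U[f'+t']$ are both within $\eps$ of the word $y_{[0,\ell)}$ of $T^tx$. All times in $f+t$ lie in $[-n,0)$, and all times in $f'+t'$ lie in $[0,n)$.

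Let $W$ be the list of these $M$ scenery words, and let $\Lambda$ be the corresponding list of quadruples $(t,t',f,f')$. Put $F=(U_s)_{-n\le s<0}$ and $F'=(U_s)_{0\le s<n}$. Given $\Lambda$ and either $F$ or $F'$, each word of $W$ is confined to a known ball of radius $\eps$. Hence
\begin{equation}\label{eq:cond}
H(W\mid\Lambda,F)\le\gamma\ell\,\EE M,\qquad H(W\mid\Lambda,F')\le\gamma\ell\,\EE M .
\end{equation}
Each quadruple has at most $n^2e^{2\eta\ell}$ values, by Theorem~\ref{thm:read}(i). Since $\log n=O(k)$ and $\EE M\to\infty$,
\begin{equation}\label{eq:Lambda}
H(\Lambda)\le H(M)+(2\log n+2\eta\ell)\,\EE M=(2\eta+o(1))\,\ell\,\EE M .
\end{equation}

\smallskip
\noindent\emph{The entropy of the word.}
The choice of the useful visits depends on the sceneries, and we must account for this. Let $\Gamma$ specify, for each particle of $\cV$, either its chosen time $t$ or the fact that it has none. By \eqref{eq:M},
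\[
H(\Gamma\mid\cG)\le\log(D+1)\,\EE\,\#\cV=o(\ell\,\EE M).
\]
Given $\cG$, the sceneries of the particles are independent with law $\nu$. A value of $(W,\Gamma)$ with $m$ chosen particles prescribes $\ell$ colours, at known positions, in each of $m$ different sceneries. Its conditional probability is therefore at most $e^{-\kappa\ell m}$. So $H(W,\Gamma\mid\cG)\ge\kappa\ell\,\EE M$, and
\begin{equation}\label{eq:W}
H(W)\ge H(W,\Gamma\mid\cG)-H(\Gamma\mid\cG)\ge(\kappa-o(1))\,\ell\,\EE M .
\end{equation}

Insert \eqref{eq:cond}, \eqref{eq:Lambda} and \eqref{eq:W} into \eqref{eq:info}. By \eqref{eq:eta} and \eqref{eq:M}, for large $k$,
\[
I_{n_k}(U)\ge(\kappa-4\eta-2\gamma-o(1))\,\ell\,\EE M\ge\frac{\kappa\lambda}{2C}\,2^kD_k^{1-\beta}=n_k^{1-\beta/2+o(1)}.
\]
Since $I_n(U)$ is non-decreasing in $n$ and $\log n_{k+1}/\log n_k\to1$, this proves \eqref{eq:lower}.

For the last assertion of the proposition, recall that the $\PP^0$-law of $w$ is absolutely continuous with respect to $\PP$. So if $\err(U)<\eta$, every observable close enough to $U$ in probability has error at most $\eta$, and hence satisfies \eqref{eq:lower}.\qed

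\subsection{Proof of the upper bound \eqref{eq:upper}}
Let $\pi:Y\to\cC$ be an observable of the scenery. For a particle $x$, let $a_t(x)$ be the value of $(\xi_0,\pi(y))$ at $T^tx$ if $x$ visits at time $t$, and a blank otherwise. For a finite interval $I$, let $W_I$ count the particles with each itinerary $(a_t)_{t\in I}$ other than the entirely blank one. As $I\uparrow\ZZ$ and $\pi$ runs through a refining sequence generating $Y$, the itineraries separate almost all points of $X$. The $\sigma$-algebras generated by the $W_I$ therefore increase to that of the gas.

Let $(b_t)$ be an i.i.d.\ sequence generating $B$. The observables $\phi$ which are functions of $W_{[-K,K]}$ and $b_{-K},\dots,b_K$, for some $K$ and $\pi$, are dense. For such a $\phi$, removing the $2K$ symbols nearest to the origin gives
\[
I_n(\phi)\le I\big(W_{[-n-K,0)};W_{[0,n+K)}\big)+O(1).
\]
So it is enough to show that $I(W_{[-n,0)};W_{[0,n)})=O(n^{1-\beta/2})$.

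Let $X_n\subset X$ be the set of points which visit during both $[-n,0)$ and $[0,n)$. As above, $\mu(X_n)\le C\lambda n^{1-\beta}$. The particles in $X_n$, those visiting only in the first interval, and those visiting only in the second form three independent Poisson processes. List the particles in $X_n$ in random order. Their number $M$ is Poisson with mean $\mu(X_n)$, and given $M$ they are i.i.d. By the data processing inequality,
\begin{equation}\label{eq:split}
I\big(W_{[-n,0)};W_{[0,n)}\big)\le H(M)+\mu(X_n)\,I(a^-;a^+),
\end{equation}
where $a^-$ and $a^+$ are the two itineraries of one point $x$ drawn from $\mu(\,\cdot\mid X_n)$.

Let $s^-<0\le s^+$ be the visit times of $x$ adjacent to the origin, and put $s=(s^-,s^+)$. Then $H(s)\le2\log n$. Given $s$, the point $z=T^{s^+}x$ has law $\sP(\,\cdot\mid r_{-1}=s^+-s^-)$. The itinerary $a^-$ is a function of $(r_j,\xi_j)_{j<0}$ and $y$. The itinerary $a^+$ is a function of $G:=(r_j,\xi_j)_{j\ge0}$ and $y$. Thus $a^-$ and $a^+$ are independent given $(s,y)$, and $G$ is independent of $(s,y)$. It follows that
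\[
I(a^-;a^+\mid s)\le I(y;a^+\mid s)\le I(y;a^+\mid G,s)\le H(a^+\mid G,s)\le\log\#\cC\cdot\sE\,\#R(V),
\]
where $V=\#\{j\ge0:t_j<n\}$. Since $V$ is independent of the walk, Lemmas~\ref{lem:tails} and~\ref{lem:folner} give
\[
\sE\,\#R(V)\le C(\sE V)^{1/2}\le Cn^{\beta/2}.
\]
Hence $I(a^-;a^+)=O(n^{\beta/2})$, and \eqref{eq:split} is $O(n^{1-\beta/2})$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{sub:K}
Let $\Delta(z,i)=r_0-i$ be the time until the next visit. Let $\cA$ be generated by $\Delta$, $(r_j)_{j\ge1}$, $(\xi_j)_{j\ge0}$ and $y$. It is $\sigma$-finite, $T^{-1}\cA\subset\cA$, and $\bigvee_nT^n\cA$ is the full $\sigma$-algebra. Bounded functions supported on finitely many of the sets $T^tZ$ are dense in $L^2(\mu)$. By positivity and invariance it is enough to check the last condition of Theorem~\ref{thm:known}(a) for $g=\mathbf 1_Z$.

The measure $\mu$ is the product of a measure on the coordinates $((r_j),i)$ with the law of $((\xi_j),y)$. The function $\mathbf 1_Z\circ T^{-n}$ depends only on the former coordinates. Therefore $E_\mu[\mathbf 1_Z\mid T^{-n}\cA]$ is a function of $(\Delta\circ T^t)_{t\ge n}$. These conditional expectations converge in $L^2$ to a function measurable for the tail of $(\Delta\circ T^t)_t$. This process is an irreducible recurrent Markov chain with infinite stationary measure. By the Blackwell--Freedman theorem \cite{BF}, its tail is generated by the finitely many cyclic classes, and each of these has infinite measure. So the limit is zero, and $T_*$ is K.

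The same argument applies to $T\times\mathrm{id}$ on the product of $X$ with any standard $\sigma$-finite space of marks: take the product of $\cA$ with the $\sigma$-algebra of the marks.

For an observable $\pi$ of $Y$, the sequence $(r_j,\xi_j,\pi(\cS^{S_j}y))_{0\le j<n}$ has entropy $n(H(r)+\log2)+O(\sqrt n)$, by Lemma~\ref{lem:folner}. Hence $h(\theta)=H(r)+\log2$, and Theorem~\ref{thm:known}(b) gives the entropy of $T_*$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}
Let $\tau=T_*$. As in the proof of (b), we regard it as an extension of a gas with i.i.d.\ scenery. Suppose that $\tau_A$ is Bernoulli for some $A$ of positive measure. Let $(b_s)$ be an i.i.d.\ generator for it under $\PP_A=\PP(\,\cdot\mid A)$.

Let $\hat w$ be the last point in $A$ on the orbit of $w$ at or before time $0$. The law of $\hat w$ under $\PP^0$ is absolutely continuous with respect to $\PP_A$. Any $U:A\to(\cC^L)^Q$ defines a record $U_s(w)=U(\tau_A^s\hat w)$. Its clock $c(t)$ is the signed number of entrances to $A$ between times $0$ and $t$. By the ergodic theorem $c(t)/t\to\PP(A)$ almost surely, under $\PP$ and hence under $\PP^0$.

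Let $U$ list the scenery words of the first $Q$ visits made from time $0$ until just before the next return to $A$. The number of visits in such an excursion is finite. So for large $Q$, with $L=L(Q)$, we have $\err(U)<\eta$. By approximation we may replace $U$ by a function of $b_{-K},\dots,b_K$, for some $K$, with $\err(U)\le\eta$.

Write $\ell=2^k$. Let $\cH_k$ be the set of words $v\in\cC^\ell$ such that
\[
\PP_A\big(\bar d(U[f],v)\le2\eps\big)>e^{-\kappa\ell/2}\quad\text{for some }f\in\cF_k .
\]
For each $f$ the sum of these probabilities over $v$ is at most $e^{\gamma\ell}$. So $\#\cH_k\le e^{(\eta+\gamma+\kappa/2)\ell}$, and by \eqref{eq:eta}
\begin{equation}\label{eq:heavy}
\PP^0\big(\bar d(y_{[0,\ell)},\cH_k)\le\eps\big)\le e^{(\eta+2\gamma-\kappa/2)\ell}\to0 .
\end{equation}

Let $E_k$ be the event that there are $f,f'\in\cF_k$ and $s\in(2D_k+2K,n_k]$ with
\[
U[f'+s]\notin\cH_k,\qquad \bar d\big(U[f],U[f'+s]\big)\le2\eps .
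\]
For such $s$ the two words are independent under $\PP_A$. Conditioning on the second word gives
\[
\PP_A(E_k)\le n_ke^{(2\eta-\kappa/2)\ell}\to0 .
\]
By absolute continuity $\PP^0(E_k)\to0$.

On the other hand, by Theorem~\ref{thm:twice}, with $\PP^0$-probability at least $1/2-o(1)$ the visit is useful at scale $k$ and $2D_k+2K<c(t_k^*)\le n_k$. In that case either $E_k$ or the event in \eqref{eq:heavy} occurs. This is a contradiction.\qed

\section{Proof of Theorem~\ref{thm:ID}}\label{sec:ID}

Fix $\beta$ and the law of $r$, and take the scenery of fair coin tosses. Let $\eta$ and $L=L(1)$ be as in Section~\ref{sec:read}; they do not depend on the intensity. Put $K=2^L$, and let $\chi(y)\in\{1,\dots,K\}$ be a bijective code for $y_{[0,L)}$. By Proposition~\ref{prop:lower}, a factor cannot be Bernoulli if one of its observables equals $\chi(y)$ with Palm probability greater than $1-\eta$.

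\begin{proof}[Proof of (a)]
Take $\lambda=1$. Let $g$ on $X$ be equal to $\chi(y)$ on $Z$ and to $0$ elsewhere. For a Poisson process on $X\times\RR$ of intensity $\mu\otimes|u|^{-1-\alpha}du$, put
\[
V_t=\lim_{m\to\infty}\sum_{(x,u):\,|u|>1/m}u\,g(T^tx).
\]
By symmetry the limit exists almost surely, and for finitely supported $(a_t)$,
\[
\EE\exp\Big(\mathrm i\sum_ta_tV_t\Big)=\exp\Big(-c_\alpha\int\Big|\sum_ta_t\,g\circ T^t\Big|^\alpha d\mu\Big)
\]
with $c_\alpha>0$. So $V$ is stationary and symmetric $\alpha$-stable. It is a factor of $(T\times\mathrm{id})_*$, hence K by Section~\ref{sub:K}.

For $R>0$, the particles with marks in $[R,R+1]$ form a gas, which is a factor of $(T\times\mathrm{id})_*$. Under its Palm measure the Mecke formula gives $V_0=u\chi(y)+V'$, where $u\in[R,R+1]$ and $V'$ has the original law of $V_0$. Therefore
\[
|V_0/R-\chi(y)|\le(K+|V'|)/R .
\]
For large $R$, the element of $\{1,\dots,K\}$ nearest to $V_0/R$ equals $\chi(y)$ with Palm probability greater than $1-\eta$. So $V$ is not Bernoulli.
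\end{proof}

\begin{proof}[Proof of (b)]
An infinitely divisible process with Gaussian marginal is Gaussian, since all coordinate projections of its L\'evy measures vanish. If it is K, its spectral measure is absolutely continuous. It is then a moving average of i.i.d.\ Gaussian variables, and so is Bernoulli by Ornstein's factor theorem \cite{OrnBook}.

Now let $F$ be infinitely divisible with L\'evy measure $\rho\ne0$. Choose a probability measure $\rho_0$ on $\RR\setminus\{0\}$ and $a_0>0$ with $a_0\rho_0\le\rho$. For $0<a\le a_0$, the law $F$ is the convolution of an infinitely divisible law $F_a$ with the compound Poisson law of L\'evy measure $a\rho_0$. The total variation distance between $F_a$ and $F$ is at most $a$. The characteristic function of $F$ has no zeros, so $F*\rho_0\ne F$. Choose $m$ so that a test based on $m$ independent samples distinguishes $F$ from $F*\rho_0$, with both error probabilities less than $\eta/(2K)$. Put $p=mK$, and take $\lambda$ with $\lambda m\le a_0$ and $2pm\lambda<\eta/2$.

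Let $\omega_0,\dots,\omega_{p-1}$ be independent gases of intensity $\lambda$. We say that a visit in $\omega_i$ at time $t$, with code $\chi$, \emph{covers} the integers
\[
i+pt+(\chi-1)m+\{0,\dots,m-1\}.
\]
Let $\mathcal N_s$ be the number of visits covering $s$. The process $\mathcal N$ is stationary, because a unit shift permutes the gases cyclically and shifts one of them. The visits which can cover a given $s$ have $i+pt\in(s-p,s]$, so they use just one time in each gas. Hence $\mathcal N_s$ is Poisson with mean $\lambda m$. Define
\[
V_s=\zeta_s+\sum_{j=1}^{\mathcal N_s}\upsilon_{s,j},
\]
where the $\zeta_s$ have law $F_{\lambda m}$, the $\upsilon_{s,j}$ have law $\rho_0$, and all are independent of each other and of the gases. Then $V$ is stationary with marginal $F$. It is infinitely divisible, as one sees by dividing $\lambda$ and taking convolution roots of $F_{\lambda m}$.

Let $\tau$ apply $T_*$ to each gas and shift the index $s$ of the i.i.d.\ variables by $p$. This is a product of K-automorphisms, and the $p$-th power of the shift on $V$ is a factor of it. So $V$ is K.

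Consider $(V_0,\dots,V_{p-1})$ under the Palm measure of $\omega_0$. In this window the tagged particle covers exactly the $\chi(y)$-th block of length $m$. By the Mecke formula, the other particles cover some point of the window with probability at most $pm\lambda$. Replacing $F_{\lambda m}$ by $F$ in the window costs at most another $pm\lambda$ in total variation. Up to an error $2pm\lambda<\eta/2$, the $K$ blocks are therefore independent samples, given $\chi(y)$, from $F*\rho_0$ in block $\chi(y)$ and from $F$ in the others. Testing every block recovers $\chi(y)$ with Palm probability greater than $1-\eta$. So the $p$-th power of the shift on $V$ is not Bernoulli, and neither is $V$.
\end{proof}

\appendix
\section{Proofs of the auxiliary results}

\begin{proof}[Proof of Theorem~\ref{thm:known}(a)]
For a $\sigma$-finite sub-$\sigma$-algebra $\mathcal D$, let $\mathcal D^*$ be generated by the counts $\#(\omega\cap D)$, where $D\in\mathcal D$ has finite measure. For real $g\in L^1\cap L^2$ put
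\[
\mathcal E(g)=e^{-\int g\,d\mu}\prod_{x\in\omega}(1+g(x)).
\]
Then $\EE\,\mathcal E(g)\mathcal E(g')=e^{\langle g,g'\rangle}$, and the $\mathcal E(g)$ with $\mathcal D$-measurable $g$ span a dense subspace of $L^2(\mathcal D^*)$; see \cite{LP}. Consequently
\[
\EE[\mathcal E(g)\mid\mathcal D^*]=\mathcal E(E_\mu[g\mid\mathcal D]).
\]
Take $\mathcal D=T^{-n}\cA$, for which $\mathcal D^*=T_*^{-n}\cA^*$. The right side tends in $L^2$ to $1$ as $n\to\infty$, and to $\mathcal E(g)$ as $n\to-\infty$. So $T_*^{-1}\cA^*\subset\cA^*$, the intersection of the $T_*^{-n}\cA^*$ is trivial, and their join is everything. This is the K property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
The last inequality follows by summing \eqref{eq:tail}, and it gives $\sE\min(r,N)\le CN^{1-\beta}$. If $t_J>N$, then $\sum_{0\le j<J}\min(r_j,N)\ge N$, so Markov's inequality gives the first bound. If $t_J<N$, then all of $r_0,\dots,r_{J-1}$ are less than $N$. Hence $\sP(t_J<N)\le(1-\sP(r\ge N))^J$. This gives the second bound and, on summing over $J$, the third.
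\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:folner}]
Doob's inequality gives $\sE\,\#R(J)\le1+2\,\sE\max_{j<J}|S_j|\le5\sqrt J$.

For $-1\le b<1$ we have $\sum_{0\le i,j<J}b^{|i-j|}\le2J/(1-b)$. For $b\ge0$ this follows by summing the geometric series. For $b<0$ all sums $b+b^2+\dots+b^d$ are non-positive, so the left side is at most $J$. By Plancherel's identity,
\begin{align*}
\sE\sum_v\big(l(J,v)-l(J,v+a)\big)^2&=\frac1{2\pi}\int_{-\pi}^\pi|1-e^{\mathrm iau}|^2\sum_{0\le i,j<J}(\cos u)^{|i-j|}\,du\\
&\le\frac{4J}{2\pi}\int_{-\pi}^\pi\frac{1-\cos au}{1-\cos u}\,du=4J|a| .
\end{align*}
At most $2\,\#R(J)$ terms of the sum are non-zero. By the Cauchy--Schwarz inequality,
\[
\sE\sum_v|l(J,v)-l(J,v+a)|\le\big(10\sqrt J\cdot4J|a|\big)^{1/2}\le CJ^{3/4}|a|^{1/2}.\qedhere
\]
\end{proof}

\end{document}
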